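\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}

\title[Defining the integers with tents]{Defining the integers with tents:\\ a short proof of Hieronymi's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hieronymi proved that a subfield of $\R$, expanded by a function that maps a
discrete set onto a somewhere dense set, defines $\Z$. We give a short,
self-contained proof. List the dense set, and over each of its points put a
tent of height one that is narrow compared with the distance to the earlier
points. By the triangle inequality, the set of heights of all the tents above
a single point can be prescribed up to a small error. This defines the integers.
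\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a subfield of $\R$, regarded as an ordered field, as in \cite{H11}.

\begin{theorem}
Let $D\subseteq K^n$ be discrete, and let $f\colon D\to K$ have somewhere dense
image. Then $(K,<,+,\cdot,f)$ defines $\Z$. The defining formula has no
parameters and depends only on $n$.
\end{theorem}

A power of a discrete set is discrete, so this contains Hieronymi's theorem
\cite[Theorem~A]{H11}, where the domain is the $n$th power of a discrete subset
of $K$. We do not assume that $D$ is closed, or that $K$ is real closed or
complete in any sense.

\subsection*{Earlier proofs}
Hieronymi \cite{H10} first treated closed discrete subsets of $\R$. He uses a
Lebesgue measure estimate to build a rapidly growing sequence, isolates it by a
formula that exploits its growth, and applies Miller's lemma on asymptotic
extraction of groups \cite{M}. The proof for subfields in \cite{H11} imports
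this sequence. It adds a reduction to discrete sets that are closed in $\R$,
and a finite version of Miller's lemma.

Hieronymi and Tychonievich \cite{HT} reproved and generalized the result of
\cite{H10} using best approximations from the left and the right. Fornasiero
and Hieronymi \cite{FH} developed that method to prove the analogous theorem
for definably complete expansions of ordered fields, with discrete sets in any
dimension. Their argument \cite[\S\S3--4]{FH} is the simplest earlier one known
to me. Their statement does not cover arbitrary subfields of $\R$, but it does
cover non-archimedean fields, which we do not treat.

\subsection*{What is new}
Each of these proofs has two jobs. It must produce prescribed values at certain
stages of an approximation process, and it must definably discard the
uncontrolled values that arise at the other stages. In \cite{H10,H11} the second
job is done by the growth conditions and the formula that recognizes them. In
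\cite{FH} one point $b$ carries the values, and the best left approximations of
another point $a$ select the stages at which $b$ is read, up to a cutoff. The
induction has to build both points and synchronize their approximations. This
remains so when that argument is specialized to archimedean fields.

Our construction removes the second job. We read one point $c$ against
\emph{every} point of the dense set and keep \emph{all} the values. The new
ingredients are the choice of scale in \eqref{eq:tent} and
Lemmas~\ref{lem:flat} and~\ref{lem:add}. With this scale, older tents are almost
constant on the base of a newer tent. So when we run into an unplanned tent, we
can move to its centre and use it to store the next value. The proof needs no
selecting point or formula, no best approximations, no measure estimate and no
growth conditions. It also needs no reduction to closed $D$ or to $n=1$.

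Several ideas are borrowed. Reading the relative position of a point in short
intervals attached to a dense set goes back to \cite{H10}. The finite sets in
Step~1 are those of \cite[\S3]{H11}, where the idea is credited to Fornasiero.
The viewpoint of dense sets with a definable order of type $\omega$ is that of
\cite{FHW}. Step~3 is a short form of asymptotic extraction \cite{M,H11,FH}.
No result from these papers is used.

\section{The proof}

Intervals and quantifiers are taken in $K$. Fix $p<q$ in $K$ such that
$X=f(D)\cap(p,q)$ is dense in $(p,q)$.

\subsection*{Step 1: List the dense set}
For $t>0$, using the maximum norm, let
\[
D_t=\{d\in D:\ \|d\|\le t\text{ and }\|d-e\|\ge 1/t\text{ for all }e\in D\setminus\{d\}\}.
\]
Each $D_t$ is a bounded, uniformly separated subset of $\R^n$, so it is finite.
The sets $D_t$ increase with $t$, and their union is $D$ because $D$ is discrete.
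Hence the condition
\[
\forall t>0\ \bigl(y\in f(D_t)\rightarrow x\in f(D_t)\bigr),
\]
which says that $x$ appears no later than $y$, is a total preorder on $X$ with
finitely many elements below each $y$. Break ties using $<$. This gives a
definable strict linear order $\prec$ on $X$ of order type $\omega$.

\subsection*{Step 2: Put a tent over each point}
For $x\in X$, let $\delta(x)\in K_{>0}$ be the distance from $x$ to the finite
set $\{p,q\}\cup\{z\in X:z\prec x\}$. Given $\eta\in(0,1)$, define
\begin{equation}\label{eq:tent}
T_x(u)=\max\Bigl\{0,\ 1-\frac{|u-x|}{\eta\,\delta(x)}\Bigr\},
\qquad
S_\eta(c)=\{T_x(c):x\in X\}.
\end{equation}
The tent $T_x$ has height $1$ at $x$ and vanishes outside $(p,q)$. The sets
$S_\eta(c)\subseteq[0,1]$ are definable uniformly in $\eta$ and $c$.

\begin{lemma}\label{lem:flat}
Let $x\prec y$. Then
\begin{enumerate}
\item[(a)] $T_y(x)=0$;
\item[(b)] if $T_y(u)>0$, then $|T_x(u)-T_x(y)|\le\eta$.
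\end{enumerate}
\end{lemma}

\begin{proof}
We have $\delta(y)\le|y-x|$, which gives (a). In (b) it gives
$|u-y|<\eta|y-x|$. By the triangle inequality, the numbers
\[
r=\frac{|y-x|}{\eta\,\delta(x)}\qquad\text{and}\qquad r'=\frac{|u-x|}{\eta\,\delta(x)}
\]
therefore satisfy $|r'-r|\le\eta r$. If $r\le1$, then
$|T_x(u)-T_x(y)|\le|r'-r|\le\eta$. If $r>1$, then $T_x(y)=0$ and $r'>1-\eta$,
so $0\le T_x(u)\le\eta$.
\end{proof}

Every $c\in X$ has $T_c(c)=1$ and is followed by further points of $X$. So (a) gives
\begin{equation}\label{eq:S}
S_\eta(c)=\{0,1\}\cup\{T_x(c):x\prec c\}.
\end{equation}
Call two sets \emph{$\rho$-close} if every point of either one is at distance
at most $\rho$ from some point of the other.

\begin{lemma}\label{lem:add}
For all $c\in X$ and $s\in[0,1]$ there is $c'\in X$ such that $S_\eta(c')$ is
$2\eta$-close to $S_\eta(c)\cup\{s\}$.
\end{lemma}

\begin{proof}
The conditions $T_c(u)>0$ and $|T_c(u)-s|<\eta$ define a nonempty open subset
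of $(p,q)$. It contains infinitely many points of $X$, so it contains some
$u\succ c$. Let $c'$ be the $\prec$-first point after $c$ with $T_{c'}(u)>0$.
There is such a point because $T_u(u)=1$.

Let $x\prec c'$. By Lemma~\ref{lem:flat}(b) with $y=c'$, the value $T_x(c')$ is
within $\eta$ of $T_x(u)$. In turn, $T_x(u)$ is
\[
\begin{array}{lll}
\text{within $\eta$ of $T_x(c)$}\quad & \text{if }x\prec c, & \text{by Lemma~\ref{lem:flat}(b) with $y=c$;}\\[2pt]
\text{within $\eta$ of $s$} & \text{if }x=c, & \text{by the choice of $u$;}\\[2pt]
\text{equal to $0$} & \text{if }c\prec x\prec c',\quad & \text{by the choice of $c'$.}
\end{array}
\]
The lemma follows from \eqref{eq:S}, applied to $c$ and to $c'$.
\end{proof}

\subsection*{Step 3: Define the integers}
We claim that an element $a>0$ lies in $\{1,\frac12,\frac13,\dots\}$ if and only if
\begin{equation}\label{eq:def}
\forall\eps>0\ \ \exists\eta\in(0,1)\ \ \exists c\in X\ \ \forall s\in S_\eta(c)\ \
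\bigl(s<\eps\ \vee\ \exists s'\in S_\eta(c)\ \,|s-a-s'|<\eps\bigr).
\end{equation}

Suppose that $a=1/N$ for a positive integer $N$. Given $\eps>0$, choose
$\eta\in(0,1)$ with $4N\eta<\eps$. The $\prec$-first point $c_0$ of $X$ has
$S_\eta(c_0)=\{0,1\}$. Starting there and applying Lemma~\ref{lem:add} with
$s=\frac1N,\dots,\frac{N-1}N$, we obtain $c\in X$ such that $S_\eta(c)$ is
$2N\eta$-close to $\{0,\frac1N,\dots,1\}$. Each $s\in S_\eta(c)$ is then within
$2N\eta$ of some $j/N$ with $0\le j\le N$. If $j=0$, then $s<\eps$. Otherwise
some $s'\in S_\eta(c)$ is within $2N\eta$ of $(j-1)/N$, and
$|s-a-s'|\le4N\eta<\eps$. So \eqref{eq:def} holds.

Conversely, suppose that \eqref{eq:def} holds. Let $0<\eps<a/2$, and take
$\eta$ and $c$ accordingly. Start at $s_0=1\in S_\eta(c)$. As long as
$s_i\ge\eps$, choose $s_{i+1}\in S_\eta(c)$ with $|s_i-a-s_{i+1}|<\eps$. The
terms are nonnegative and each step goes down by more than $a/2$, so we reach
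$s_k<\eps$ for some $k\le2/a$. Adding up the errors gives
\[
|1-ka|\le s_k+k\eps<(1+2/a)\,\eps .
\]
As $\eps$ is arbitrarily small, $1$ belongs to the finite set
$\{ka: k\in\Z,\ 0\le k\le 2/a\}$. This proves the claim.

Thus $z\in\Z$ if and only if $z=0$ or $a=1/|z|$ satisfies \eqref{eq:def}. The
only parameters in this definition are $p$ and $q$, and every admissible choice
of them gives the same set. We remove them with the first-order prefix ``there
are $p<q$ such that $f(D)\cap(p,q)$ is dense in $(p,q)$ and \dots''. The
resulting formula, in the language of ordered rings with a predicate for the
graph of $f$, depends only on $n$. \qed

\end{document}
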